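# A Darboux theorem for relative Calabi–Yau morphisms over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Liu showed that a relative Calabi–Yau morphism of complete connective dg algebras is a Ginzburg–Lazaroiu morphism, provided that the field has characteristic zero, the map on semisimple parts is the inclusion of a direct factor, and a certain kernel is Lagrangian and satisfies a degree bound. We remove all three hypotheses. In positive characteristic the result characterises exact Calabi–Yau morphisms, and we give examples showing that its conditions cannot be dropped.

## 1. Introduction

Let $k$ be a field. The symbols $l,l_A,l_B$ denote finite-dimensional separable $k$-algebras; in characteristic zero this just means semisimple. An *algebra over $l$* is a complete $l$-augmented pseudocompact dg algebra $A=l\oplus\mathfrak m_A$ concentrated in degrees $\le 0$. Maps are continuous and tensor products are completed.

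Fix a homomorphism $\varphi:l_B\to l_A$, not necessarily unital. A *morphism* $f:B\to A$ is a dg algebra map that restricts to $\varphi$ and sends $\mathfrak m_B$ into $\mathfrak m_A$. The absolute case is $B=l_B=0$.

Two morphisms are *equivalent* if they are joined by a zigzag of commutative squares whose other sides are quasi-isomorphisms commuting with the augmentations. The equivalence is *strict* if these also commute with the inclusions of $l_A$ and $l_B$. Strictly equivalent morphisms are weakly equivalent in the sense of [KL].

### Previous results

Van den Bergh [VdB, Theorems A and B] proved that in characteristic zero complete Calabi–Yau algebras are deformed dg preprojective algebras. The best relative result I know is the following.

**Theorem (Keller–Liu [KL, Theorem 4.3.1]).** *Let $n\ge2$ and assume:*

- *(H1) $k$ has characteristic zero;*
- *(H2) $\varphi$ is the inclusion of a direct factor.*

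*Then $f$ is weakly equivalent to an $n$-dimensional Ginzburg–Lazaroiu morphism whose potentials have only cubic and higher terms if and only if $f$ carries a relative $n$-Calabi–Yau structure and*

- *(H3) the kernel of $\Sigma^{-1}\mathbb D\mathrm{Ext}^*_B(l_B,l_B)\to\Sigma^{-1}\mathbb D\mathrm{Ext}^*_A(l_A,l_A)$ is Lagrangian and concentrated in degrees $\le(3-n)/2$.*

Here $\mathbb D$ is the linear dual. Condition (H3) already fails for the relative $4$-Calabi–Yau morphism $k[[x,y,t]]\to k[[x,y]]$.

There are related Lagrangian neighbourhood theorems in characteristic zero for derived schemes [JS] and for compact $A_\infty$-algebras [KTV]. In positive characteristic, Ladkani's examples [La] show that ordinary potentials do not account for all $3$-Calabi–Yau algebras.

### The new result

Section 3 defines a *datum* and its *Ginzburg–Lazaroiu morphism* for arbitrary $k$ and $\varphi$. Under (H1) and (H2), cancelling a contractible pair of generators turns these into the morphisms of [KL, §4.2], where the potential $w_A$ may now have quadratic terms. A datum is *coherent* if its potentials, suitably corrected, lift to cyclic homology.

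**Main Theorem.** *Let $k$ and $\varphi$ be arbitrary and let $n\ge2$. A morphism $f:B\to A$ carries an exact relative $n$-Calabi–Yau structure if and only if it is equivalent to the Ginzburg–Lazaroiu morphism of a coherent $n$-dimensional datum. Moreover:*

1. *Every datum has a standard relative $n$-Calabi–Yau structure, which is exact if the datum is coherent.*
2. *Every datum is coherent if $\operatorname{char}k=0$ or $n\le4$. In characteristic zero every relative $n$-Calabi–Yau structure is exact.*
3. *For $n\ge3$ the equivalence can be chosen strict and carrying the given structure to the standard one. For $n=2$ it can be chosen strict under (H2).*

In particular:

- In characteristic zero, **every** relative Calabi–Yau morphism is equivalent to a Ginzburg–Lazaroiu morphism. Neither (H2) nor (H3) is needed.
- Over **every** field, including characteristic $2$, exact relative $3$-Calabi–Yau morphisms over an inclusion of vertex sets are precisely those given by ice quivers with potential (Corollary 7.1).

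To my knowledge the positive characteristic statement is new even for $B=0$. Examples 7.3 and 7.4 show that neither "exact" nor "coherent" can be omitted. Completeness and connectivity are assumed throughout, as in [KL].

The proof normalises a whole cycle of the Cuntz–Quillen complex, including its Liouville form, and never divides by an integer. Liouville forms and non-minimal relative models are borrowed from the commutative theory [BBJ, JS]. The order-by-order substitutions follow [VdB], and the homotopy in Step 5 refines one in [KL]. Our normal form retains the boundary loops, as Yeung's relative Calabi–Yau completions do [Ye].

## 2. Preliminaries

### Bimodules

The algebra $l^e$ is semisimple. Hence surjections of bimodules split, complexes are sums of their cohomology and a contractible complex, and the functors $\otimes_l$ and $X\mapsto X_l=X/[l,X]$ are exact. All subspaces, complements and linear maps chosen below are graded and $l$-bilinear. We write tensors as $\rho=\rho'\otimes\rho''$, omitting the sum.

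For finite-dimensional $X,Y$ put $Y^\vee=\mathrm{Hom}_{l^e}(Y,l^e)$. An element $\rho\in(X\otimes_lY)_l$ defines a map $\rho^\sharp:Y^\vee\to X$, and is *nondegenerate* if $\rho^\sharp$ is bijective. This condition is symmetric in the two factors. It implies that for every bimodule $P$ the map
$$\mathrm{Hom}_{l^e}(X,P)\to(P\otimes_lY)_l,\qquad h\mapsto h(\rho')\otimes\rho''\tag{2.1}$$
is bijective. We suppress shifts in duality maps.

Put $\varphi_!X=l_A\otimes_{l_B}X\otimes_{l_B}l_A$. We use the same symbol for a tensor and its image after this base change. Base change commutes with duals of finitely generated projective modules, so it preserves nondegeneracy.

There is a canonical $\zeta\in(l^\vee)_l$ with $\zeta\otimes1$ nondegenerate. By (2.1), giving a map $l^\vee\to P$ amounts to giving the image of $\zeta$ in $P_l$. Define
$$\Theta_A=l_A^\vee\ \text{ in degree }1-n,\qquad \Theta_B=l_B^\vee\ \text{ in degree }2-n,\qquad Z=\varphi_!\Theta_B,$$
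with canonical elements $\zeta_A,\zeta_B$. For a quiver, $l^\vee$ has one loop at each vertex and $\zeta$ is their sum.

### Models

A *model* is an algebra $A=(T_lV_A,d)$ whose underlying graded algebra is a completed tensor algebra. The linear part $d_1$ makes $V_A=\mathfrak m/\mathfrak m^2$ a complex. The model is *finite* if $\dim V_A<\infty$, and *minimal* if $d_1=0$. The *order* of an element is the least tensor length occurring in it.

A map of completed tensor algebras with invertible linear part is invertible. If $B$ is a model, a morphism $f:B\to A$ is the same as a morphism $\varphi_!B:=(T_{l_A}\varphi_!V_B,d)\to A$ over $l_A$. We denote its linear part by $f_1$.

A model has the bimodule resolution
$$Y(A)=\mathrm{cone}(\Omega^1_lA\to A\otimes_lA),\qquad Da\mapsto a\otimes1-1\otimes a,$$
where $\Omega^1_lA\cong A\otimes_lV_A\otimes_lA$. Thus finite models are smooth. For $\Phi=l\otimes_A-\otimes_Al$ we have $\Phi Y(A)=l\oplus\Sigma V_A$.

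**Lemma 2.1.**

(a) *A map of models over $l$ whose linear part is a quasi-isomorphism is a quasi-isomorphism on every $\mathfrak m^r$.*

(b) *Let $G\subset V_A$ be a finite-dimensional subcomplex. There is a surjection of models $A\to A'$ whose linear part is a quasi-isomorphism and is injective on $G$, such that $V_{A'}/G$ has zero differential.*

(c) *A morphism between smooth algebras is strictly equivalent to a morphism of finite models with $B$ minimal and $f_1:\varphi_!V_B\to V_A$ injective.*

*Proof.* (a) Use the complete filtration by tensor length and the Künneth formula.

(b) Choose $S\subset V_A$ mapping isomorphically onto a complement of the cycles of $V_A/G$. Write $V_A=S\oplus d_1S\oplus V'$ with $G\subset V'$. Then $S,dS,V'$ freely generate $A$. Divide by the closed ideal generated by $S$ and $dS$.

(c) A map $E\to A$ from a model factors as $E\subset A'\to A$, where $A'$ is obtained by adjoining generators and $A'\to A$ is a quasi-isomorphism. Indeed, first adjoin cycles to make the map surjective on cohomology. Then, for $j=0,1,\dots$, adjoin generators of degree $-j-1$ killing the kernel on $H^{-j}$. If $A$ is smooth, $l\oplus\Sigma V_{A'}\simeq l\otimes^L_Al$ has finite-dimensional cohomology.

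Apply this to $l_B\to B$, followed by (b) with $G=0$. We get $B\leftarrow B'\to B''$ with $B''$ finite and minimal. The surjective quasi-isomorphism $B'\to B''$ has a section, constructed on generators by descending induction on degree. So we may replace $B$ by $B''$. Now factor $\varphi_!B\to A$ and apply (b) with $G=\varphi_!V_B$. ∎

For a finite-dimensional $P$ in negative degrees, let $A[P]$ be obtained by freely adjoining $P$ and $dP$. By (a), the inclusion $A\subset A[P]$ and all its retractions are quasi-isomorphisms. If $J$ is the kernel of the retraction killing $P$, then $J\cap\mathfrak m^2$ is acyclic.

### Forms and cyclic cycles

For a model put $\Omega(A)=\Omega^1_lA/[A,\Omega^1_lA]\cong(A\otimes_lV_A)_l$. We identify $a\otimes v$ with $a\,Dv$. The maps
$$D:\mathfrak m_l\to\Omega(A),\qquad b:\Omega(A)\to\mathfrak m_l,\quad b(a\,Dc)=[a,c],$$
have degree zero, commute with $d$, and satisfy $bD=Db=0$. Put $\mathrm{Tr}A=\mathfrak m_l/b\Omega(A)$. We write $\equiv$ for congruence modulo *exact forms*, the image of $D$. Thus
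$$a\,Dc\equiv-(-1)^{|a||c|}c\,Da.\tag{2.2}$$

We use the following standard fact, valid in all characteristics ([CQ]; see [VdB, §7.2] for the pseudocompact version): *the reduced mixed complex of a model is naturally quasi-isomorphic to $\mathrm{cone}(b)$, with Connes operator $D$.* Since $HN_j(l)=0$ for $j>0$, passing to reduced homology does not change the relative negative cyclic homology $HN_n(A,B)$ for $n\ge2$. We use reduced homology throughout.

After adjusting the signs of its components, a class in $HC_j(A,B)$ is therefore represented by a *cyclic cycle of degree $j$*. This is a pair of sequences $(c_i^A),(c_i^B)$, $i\ge0$, with terms in $\mathfrak m_l$ for even $i$ and in $\Omega$ for odd $i$, of degrees $|c_i^A|=i-j$ and $|c_i^B|=i-j+1$, such that
$$dc_i^B=\partial c_{i+1}^B,\qquad dc_i^A+(-1)^if(c_i^B)=\partial c_{i+1}^A.\tag{2.3}$$
Here $\partial=b$ for even $i$ and $\partial=D$ for odd $i$.

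A *trace cycle* is a pair $\chi=(\chi_A,\chi_B)$ of degrees $1-n$ and $2-n$ such that $d\chi_B$ and $d\chi_A+f\chi_B$ lie in the image of $b$. It defines a class $[D\chi]\in HN_n(A,B)$. Up to a conventional sign, Connes' map $HC_{n-1}\to HN_n$ sends $c$ to $[Dc_0]$.

We use two *moves*, for $y\in\mathfrak m_l$ of the appropriate degree:

- add $dy$ to $c_0$;
- add $Dy$ to $c_1$ and $dy$ to $c_2$.

If the move is made on $c^B$, we also subtract $fy$ from $c_0^A$, respectively $c_2^A$. Moves preserve (2.3) and $[Dc_0]$.

### Calabi–Yau structures

For smooth $A$ and $B$, a *relative $n$-Calabi–Yau structure* [BD; KL, §3.5] is a class in $HN_n(A,B)$ whose Hochschild class induces isomorphisms of derived bimodules
$$\text{(CY1)}\ \ \Sigma^{n-1}B^\vee\to B,\qquad\text{(CY2)}\ \ \Sigma^n\,\mathrm{cone}(A\otimes^L_BA\to A)^\vee\to A.$$
Here $\vee$ is the derived bimodule dual. The structure is *exact* if it comes from $HC_{n-1}(A,B)$. These notions are invariant under quasi-isomorphisms. They do not depend on the inclusions of $l_A,l_B$, because mixed complexes relative to separable subalgebras compute the absolute ones.

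## 3. The normal form

Call $\lambda=\lambda'D\lambda''\in(N\otimes_lN)_l$ a *Liouville element* if $\eta=b\lambda$ is nondegenerate.

Let $d$ be an $l$-bilinear derivation of degree one preserving $\mathfrak m$, on a tensor algebra whose generators include $N$. We do not yet assume $d^2=0$. Define $\iota:\Omega\to\mathrm{Tr}$, a form $\xi$, and an element $q\in\mathrm{Tr}$ by
$$\iota(a\,Dc)=(-1)^{|a|}a\,dc,\qquad \xi=(d\eta')D\eta'',\qquad q=(-1)^{|\lambda'|+1}d\lambda'\,d\lambda''.$$

**Lemma 3.1.** *We have $\iota D=d$ and*
$$d\lambda=D\iota\lambda+\xi,\qquad \iota\xi=2q,\qquad d\xi=(d^2\eta')D\eta''+Dq,\qquad d\iota\lambda=-q+\lambda'd^2\lambda''.$$

*Proof.* By linearity take $\lambda=a\,Dc$, and put $\epsilon=(-1)^{|a||c|}$. Cyclic invariance gives
$$\xi=da\,Dc-\epsilon\,dc\,Da,\qquad D\iota\lambda=(-1)^{|a|}a\,Ddc+\epsilon\,dc\,Da,$$
$$Dq=(-1)^{|a|+1}da\,Ddc+\epsilon(-1)^{|c|}dc\,Dda.$$
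Also $dc\,da=(-1)^{(|a|+1)(|c|+1)}da\,dc$ in $\mathrm{Tr}$. The identities now follow from the Leibniz rule. ∎

Put $m=(3-n)/2$.

**Definition 3.2.** An *$n$-dimensional datum* consists of the following, subject to (3.3) below.

1. A finite-dimensional $l_B$-bimodule $V$ in degrees $[3-n,0]$, a Liouville element $\lambda_B$ on $V$ of degree $3-n$, and $w_B\in\mathrm{Tr}\,T_{l_B}V$ of degree $4-n$ with $Dw_B$ of order $\ge3$.
2. A *polarisation* of $M=\varphi_!V$. This is a decomposition $M=F\oplus R$, with $F$ in degrees $\ge m$ and $R$ in degrees $\le m$, together with an expression
$$\lambda_B=\rho+D\kappa,\qquad\rho\in(R\otimes F)_{l_A},\quad\kappa\in(M\otimes M)_{l_A}.$$
3. A finite-dimensional $l_A$-bimodule $N$ in degrees $[2-n,0]$, a Liouville element $\lambda$ on $N$ of degree $2-n$, and $w_A\in\mathrm{Tr}\,T_{l_A}(F\oplus N)$ of degree $3-n$ and order $\ge2$.

Put $\eta_B=b\lambda_B$ and $\eta=b\lambda$. Since $b\rho=\eta_B$ is nondegenerate, so is $\rho$. The *Ginzburg–Lazaroiu morphism* is
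$$\gamma:\ \Gamma_B=T_{l_B}(V\oplus\Theta_B)\longrightarrow\Gamma_A=T_{l_A}(F\oplus N\oplus Z\oplus\Theta_A).$$
On $F\oplus Z$, the map $\gamma$ is the identity and the differential of $\Gamma_A$ is $\gamma\circ d$. The remaining values of $d$ and $\gamma$ are determined, through (2.1), by
$$(d\eta_B')D\eta_B''=Dw_B,\qquad d\zeta_B=\eta_B,\tag{3.1}$$
$$(d\eta')D\eta''-\gamma(\rho')D\rho''=Dw_A,\qquad d\zeta_A=\eta-\gamma\zeta_B.\tag{3.2}$$
With $q_B,q$ formed from $\lambda_B,\lambda$, we require the *master equations*
$$q_B=0,\qquad q+\gamma(w_B)=0\qquad\text{in }\mathrm{Tr}.\tag{3.3}$$

If $2\ne0$ in $k$, then $q$ is the half necklace bracket $\frac12\{w_A,w_A\}$. Note that the polarisation is only required to exist after base change.

Set
$$\sigma_B=w_B+\iota\lambda_B,\qquad\sigma_A=w_A+\iota\lambda-\gamma\kappa.$$
Lemma 3.1, (3.1) and (3.2) give
$$d\lambda_B=D\sigma_B,\qquad d\lambda-\gamma\lambda_B=D\sigma_A.\tag{3.4}$$

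**Proposition 3.3.** *The master equations imply $d^2=0$ and $d\gamma=\gamma d$. Whenever $d^2=0$ and $d\gamma=\gamma d$ hold, with or without (3.3), we have in $\mathrm{Tr}$*
$$d\sigma_B=q_B,\qquad d\sigma_A+\gamma\sigma_B=q+\gamma(w_B).\tag{3.5}$$

*Proof.* Applying $\iota$ to the first equation of (3.1) gives $dw_B=2q_B$. Applying $d$ to it then gives $Dq_B=(d^2\eta_B')D\eta_B''$. So $q_B=0$ implies $d^2V=0$.

Elements of $dF$ have degree $>m$, so $dF\subset TF$. Thus $d$ and $\gamma$ commute on $TF$. Applying $\iota$ and $d$ to the first equation of (3.2) gives
$$dw_A=2q-\gamma\iota\rho,\qquad Ddw_A=(d^2\eta')D\eta''+Dq-d\gamma\rho.$$
Also $\iota\lambda_B=\iota\rho+d\kappa$, so (3.4) gives $d\rho=D(\iota\rho+w_B)$. Combining these equations,
$$D(q+\gamma w_B)=(d^2\eta')D\eta''-\big((d\gamma-\gamma d)\rho'\big)D\rho''.$$
The two terms on the right lie in complementary summands of $\Omega$. So (3.3) and (2.1) give $d^2N=0$ and $d\gamma=\gamma d$ on $R$.

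Next, $d^2\zeta_B=bD\sigma_B=0$ and $d^2\zeta_A=bD\sigma_A=0$ by (3.4). The assertions on $Z$ follow from those on $\Theta_B$ and $M$. Finally, (3.5) follows from the formulas for $dw_B$ and $dw_A$, using $d\iota\lambda_B=-q_B$ and $d\iota\lambda=-q$. ∎

The datum is **coherent** if $(\sigma_A,\sigma_B)$ is represented by the zeroth component of a cyclic cycle of degree $n-3$ for $TV\to T(F\oplus N)$. The pair $\zeta=(\zeta_A,\zeta_B)$ is a trace cycle, and $[D\zeta]$ is the *standard class*.

## 4. A criterion for nondegeneracy

Let $f:B\to A$ be a morphism of finite models with $B$ minimal, and let $\chi$ be a trace cycle. If $B=0$ we also allow $n=1$.

The linear parts of $\chi_B$, $\chi_A$ and $f$ define maps $\Theta_B\to V_B$ and $\Theta_A\oplus Z\to V_A$. **Assume that both are injective.** Their images are subcomplexes, since $d_1\zeta_A=-f_1\zeta_B$. Put
$$M=\varphi_!(V_B/\Theta_B),\qquad U=V_A/(\Theta_A\oplus Z),$$
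and let $g:M\to U$ be induced by $f_1$. Let $\eta_B\in(M\otimes M)_{l_A}$ and $\eta_A\in(U\otimes U)_{l_A}$ be the images of the quadratic parts of $d\chi_B$ and $d\chi_A+f\chi_B$.

**Lemma 4.1.** *Up to totalisation signs, the pair $(\eta_A,(g\otimes1)\eta_B)$ defines a chain map $\theta:\mathrm{cone}(g)^\vee\to U$. The class $[D\chi]$ satisfies (CY2) if and only if $\theta$ is a quasi-isomorphism.*

*Proof.* View $Y(A)\otimes_{A^e}Y(A)$ as a three-term complex of complexes, with horizontal differential $\delta$. Write $\mathbf e=1\otimes1\in A\otimes_lA$, and put
$$\Xi_0(a)=\mathbf e\otimes Da+Da\otimes\mathbf e,\qquad \Xi_1([a,c])=-Da\otimes Dc+(-1)^{|a||c|}Dc\otimes Da.$$
Substituting $\delta Da=a\mathbf e-\mathbf ea$ gives $\delta\Xi_0=0$ and $\delta\Xi_1([a,c])=\Xi_0([a,c])$.

The map $\delta$ is injective on $\Omega^1_lA\otimes_{A^e}\Omega^1_lA$, because $\Omega^1_lA$ is projective as a graded bimodule. Hence $\Xi_1$ is well defined on $b\Omega(A)$. Both maps are natural and commute with $d$, and $\Xi_0(a)$ projects to $Da$ in $A\otimes_{A^e}Y(A)$. So applying $\Xi_0$ to $\chi$, and $\Xi_1$ to $(d\chi_A+f\chi_B,\,d\chi_B)$, gives a representative of the relative Hochschild class of $[D\chi]$.

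A map of finite semifree bimodules is invertible in the derived category if and only if its image under $\Phi$ is a quasi-isomorphism. For the nontrivial direction, filter its cone by the powers of the radical of $A^e$. So put
$$L=l_A\oplus\Sigma V_A,\qquad L_B=\varphi_!(l_B\oplus\Sigma V_B),\qquad C=\mathrm{cone}(L_B\to L).$$
Then (CY2) says that the map $C^\vee\to L$ induced by our representative is a quasi-isomorphism. Up to signs, this map is given by

- $1\otimes\zeta_A$, $\ \zeta_A\otimes1$, and the quadratic part of $d\chi_A+f\chi_B$, in $L\otimes L$;
- $1\otimes\zeta_B$, $\ f_1\zeta_B\otimes1$, and $f_1\otimes1$ applied to the quadratic part of $d\chi_B$, in $L\otimes L_B$.

Filter $L$ by $\Sigma(\Theta_A\oplus Z)\subset\Sigma V_A\subset L$, in levels $-1,0,1$. Filter $L_B$ by $\Sigma Z\subset\Sigma\varphi_!V_B\subset L_B$, and give $C$ the induced filtration. All the listed tensors have total level $\le0$, so $C^\vee\to L$ is filtered. Its graded pieces $(\mathrm{gr}_{-i}C)^\vee\to\mathrm{gr}_iL$ are as follows.

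- For $i=-1$ we get the canonical isomorphism $l_A^\vee\oplus(\varphi_!l_B)^\vee\to\Theta_A\oplus Z$.
- For $i=1$, the complex $\mathrm{gr}_{-1}C$ is a shift of $\mathrm{cone}(Z\to\Theta_A\oplus Z)$. It projects quasi-isomorphically onto $\Theta_A$, and the resulting tensor $1\otimes\zeta_A$ is nondegenerate. So this piece is a quasi-isomorphism.
- For $i=0$ we get $\theta$. ∎

**Lemma 4.2.** *Suppose in addition that $\eta_B$ is nondegenerate.*

(a) *If (CY2) holds, then $K=\ker(M\to H^*(U))$ is Lagrangian: $\eta_B^\sharp$ maps $(M/K)^\vee$ isomorphically onto $K$.*

(b) *Suppose that $M=F\oplus R$, that $\eta_B=b\rho$ with $\rho\in(R\otimes F)_{l_A}$, and that $g|_F$ is injective. Put $N=U/gF$. Then (CY2) holds if and only if the image of $\eta_A$ induces a quasi-isomorphism $N^\vee\to N$.*

*Proof.* (a) The complex $\mathrm{cone}(g)^\vee$ has the subcomplex $M^\vee$, with quotient $U^\vee$. By the long exact sequence, the kernel of $M^\vee\to H^*(\mathrm{cone}(g)^\vee)$ is $(M/K)^\vee$. On $M^\vee$ the map $\theta$ is $g\eta_B^\sharp$, up to a sign in each degree. Since $\theta$ is a quasi-isomorphism, this kernel also equals $(\eta_B^\sharp)^{-1}(K)$.

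(b) Dividing $\mathrm{cone}(g)$ by the acyclic subcomplex $\mathrm{cone}(F\to gF)$ gives $\mathrm{cone}(R\to N)$. So we may restrict $\theta$ to $\mathrm{cone}(R\to N)^\vee$. Since $\rho$ is nondegenerate, this restriction maps $R^\vee$ isomorphically onto $gF$. On the quotients it induces the stated map. ∎

## 5. Proof of assertions 1 and 2

The models $\Gamma_B,\Gamma_A$ are finite, hence smooth, and $\Gamma_B$ is minimal. Lemma 4.2(b), applied to $0\to\Gamma_B$ in dimension $n-1$, gives (CY1) for $[D\zeta]$. Applied to $\gamma$, it gives (CY2).

If the datum is coherent, prepend $(\zeta_A,\zeta_B)$ and $(\lambda,\lambda_B)$ to a cyclic cycle starting with $(\sigma_A,\sigma_B)$. By (3.1), (3.2) and (3.4), the result satisfies (2.3). So $[D\zeta]$ is exact. This proves assertion 1 and the "if" direction of the theorem.

By (3.3) and (3.5), the equations (2.3) with $i=0$ can always be solved starting from $(\sigma_A,\sigma_B)$. If $n\le4$, all later equations lie in positive degrees and are vacuous. So the datum is coherent.

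On tensors of length $r$ we have $b=1-\tau$ and $D=1+\tau+\dots+\tau^{r-1}$, where $\tau$ is the signed rotation. In characteristic zero the periodic complex formed by $b$ and $D$ is therefore exact. The equations (2.3) can then be solved successively, so every datum is coherent. Filtering by length also shows that the reduced periodic cyclic homology of a finite model vanishes, as in [VdB]. By Lemma 2.1(c), $HC_{n-1}(A,B)\to HN_n(A,B)$ is then surjective for smooth $A,B$. This proves assertion 2. ∎

## 6. Reduction to normal form

**Lemma 6.1.** *Let $T=T_l(N\oplus F\oplus G)$ have finite-dimensional generators in degrees $\le0$. Let $\alpha\in\Omega(T)$ be homogeneous, and suppose its $N\otimes N$ component $\lambda$ is Liouville. Suppose that all degrees of $G$ are negative and $\le|\alpha|$. Then some graded automorphism of $T$ fixing $l$, $F$ and $G$ sends $\alpha$ into $\lambda+T\,DF+DT$.*

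*Proof.* Give $N$ weight $1$ and $F\oplus G$ weight $2$. The subspace $\mathcal E=T\,DF+DT$ is the product of its weight components, and is preserved by automorphisms fixing $F$.

If $x\in G$ and $a\,Dx$ has degree $|\alpha|$, then $|a|=0$, so $a\in T(N\oplus F)$. By (2.2), every form of degree $|\alpha|$ therefore lies in $T\,DN+\mathcal E$, weight by weight.

The part of $\alpha$ of weight $\le2$ is congruent to $\lambda$. Suppose that $\alpha-\lambda$ has weight $\ge r$ modulo $\mathcal E$, where $r\ge3$. By (2.1), its weight $r$ part is $\beta(\eta')D\eta''$ modulo $\mathcal E$, where $\eta=b\lambda$ and $\beta:N\to T$ has degree zero and values of weight $r-1$.

The substitution $v\mapsto v-\beta(v)$ on $N$ defines an automorphism. Modulo weight $>r$, it changes $\lambda$ by
$$-\beta(\lambda')D\lambda''-\lambda'D\beta(\lambda'')\equiv-\beta(\eta')D\eta''.$$
This removes the error in weight $r$. The successive composites converge to the required automorphism. ∎

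We now prove the "only if" direction and assertion 3. By Lemma 2.1(c), assume that $f$ is a morphism of finite models, with $B$ minimal and $f_1$ injective on $\varphi_!V_B$. Let $c$ be a cyclic cycle of degree $n-1$ such that $[Dc_0]$ is the given structure.

### Step 0. The boundary

We run Steps 1–6 first for $B=0$ and any $n\ge1$. In that case Steps 2 and 5 are empty. Each other step replaces $A$ by the target of a map whose linear part is a quasi-isomorphism. The final model is minimal: Step 3 gives $d_1N\subset\Theta_A$, which forces $d_1N=0$ by degrees. **So if the initial model is minimal, the composite is an isomorphism.**

For general $f$, apply this absolute case to $(B,c^B)$ in dimension $n-1$. After an isomorphism and moves we have $B=\Gamma_B$, with $q_B=0$ and
$$c_0^B=\zeta_B,\qquad c_1^B=\lambda_B,\qquad c_2^B=\sigma_B\ \text{ in }\mathrm{Tr}.$$

### Step 1. Making $c_0^A$ a generator

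Replace $A$ by $A[P]$, where $P$ is $l_A^\vee$ placed in degree $-n$, with canonical element $y$. Add $dy$ to $c_0^A$. Now $\Theta_A\oplus\varphi_!V_B\to V_A$ is injective, so Section 4 applies to $\chi=c_0$. The linear part of $c_1^A$ is exact; remove it by a move.

### Step 2. The polarisation

Put the components of $M$ of degree $>m$ into $F$, and those of degree $<m$ into $R$. Since $|\lambda_B|=2m$, (2.2) shows that the part of $\lambda_B$ outside $M^m\otimes M^m$ is congruent to an element of $(R\otimes F)_{l_A}$. This suffices for even $n$.

For odd $n$, let $R^m=K^m$, with $K$ as in Lemma 4.2(a), and choose a complement $F^m$. The remaining part of $\lambda_B$ is congruent to
$$\lambda_{FF}+\rho_0+\lambda_{RR},\qquad\rho_0\in(R^m\otimes F^m)_{l_A},$$
where the subscripts indicate the tensor factors. By Lemma 4.2(a), $\rho_0$ is nondegenerate.

The map $M^m\to H^m(U)$ has kernel $R^m$. Hence there is a chain map $\pi:V_A\to F^m$ such that $\pi f_1|_M$ is the projection onto $F^m$. Apply $\pi\otimes\pi$ to the quadratic part of
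$$dc_1^A-f\lambda_B=Dc_2^A.$$
The first term contributes nothing, because $c_1^A$ has no linear part and $\pi d_1=0$. So $\lambda_{FF}$ is exact.

By (2.1), $\lambda_{RR}=\rho_0'\otimes u(\rho_0'')$ for some $u:F^m\to R^m$. Replace $F^m$ by the graph of $u$. This gives a polarisation $\lambda_B=\rho+D\kappa$.

### Step 3. Cancelling generators

Apply Lemma 2.1(b) to the subcomplex $\Theta_A\oplus f_1(F\oplus Z)$. Then use $f|_{F\oplus Z}$, and the map $\Theta_A\to A$ defined by $c_0^A$, as part of a free system of generators. We obtain
$$A=T_{l_A}(F\oplus N\oplus Z\oplus\Theta_A),\qquad f|_{F\oplus Z}=\mathrm{id},\qquad c_0^A=\zeta_A,$$
where $N=U/F$ has zero differential as a quotient complex.

By Lemma 4.2(b), the $N\otimes N$ component $\lambda$ of $c_1^A$ is Liouville. In particular $N$ lies in degrees $[2-n,0]$.

If $n=2$ and $B\ne0$, go to Step 7.

### Step 4. Normalising the form

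If $n=1$, then $N=0$ and $c_1^A=0$. Otherwise apply Lemma 6.1 with $G=Z\oplus\Theta_A$, and transport $d$, $f$ and $c^A$ along the automorphism. The conclusions of Step 3 persist. By (2.1),
$$c_1^A\equiv\lambda+h(\rho')D\rho''\tag{6.1}$$
for a map $h:R\to\mathfrak m_A$ of degree $-1$.

### Step 5. Removing $h$ by a homotopy

In this step we regard $f$ as defined on $\varphi_!B$. There we make the second move with $y=-\kappa$, so that $c_1^B=\rho$. We undo this move at the end of the step. It affects neither $c_0$ nor $c_1^A$.

A word with two letters from $R$, or one from $Z$, has degree $\le3-n$. Consequently:

> (∗) The elements of $dM$, and all $c_i^B$ with $i\ge1$, involve only words in $F\oplus R$ with at most one letter from $R$.

Let $A'=A[\Sigma R]$, let $\pi_0:A'\to A$ be the retraction killing $\Sigma R$, and put $J=\ker\pi_0$. Let $s:TM\to A'$ be the derivation along $f$, of degree $-1$, which vanishes on $F$ and is the canonical map $R\to\Sigma R$ on $R$. Then $t=ds+sd$ is a derivation along $f$ that vanishes on $F$.

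Define an algebra map $f':TM\to A'$ by $f'=f+t$ on generators. The equality $f'=f+t$ holds on all words with at most one letter from $R$. By (∗), $f'$ therefore commutes with $d$. Also $\pi_0f'=f$.

For $z\in Z$, the element $(f'-f)(dz)$ is a cycle in the acyclic complex $J\cap\mathfrak m^2$. Choose a bimodule map $y:Z\to J\cap\mathfrak m^2$ with $dy(z)=(f'-f)(dz)$, and put $f'(z)=f(z)+y(z)$. This extends $f'$ to a dg morphism $\varphi_!B\to A'$ lifting $f$.

Extend $s$ to forms by
$$s(a\,Dx)=s(a)\,Df(x)+(-1)^{|a|}f(a)\,Ds(x).$$
It commutes with $b$ and $D$, and $f'-f=ds+sd$ on the elements in (∗). Define
$$c_i'=c_i^A-(-1)^is(c_i^B)\qquad(i\ge1).$$
Then for $i\ge1$,
$$dc_i'+(-1)^if'c_i^B=\partial c_{i+1}^A+(-1)^is\,dc_i^B=\partial c_{i+1}'.$$

The element $b(c_1'-c_1^A)-(f'-f)\zeta_B$ lies in $(J\cap\mathfrak m^2)_{l_A}$. It is a cycle, by the equations for $i=1$ and $bD=0$. Write it as $dy_0$ with $y_0$ in the same complex, and put $c_0'=c_0^A+y_0$. Now $(c',c^B)$ is a cyclic cycle for $f'$, and $\pi_0$ sends it to $c$.

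Let $\pi_1:A'\to A$ be the dg retraction with $\pi_1(sr)=-h(r)$ for $r\in R$. The zigzag
$$A\xleftarrow{\ \pi_0\ }A'\xrightarrow{\ \pi_1\ }A$$
is a strict equivalence from $(f,c^A)$ to $(\pi_1f',\pi_1c')$. Since $c_1'=c_1^A+s(\rho')D\rho''$, equation (6.1) gives $\pi_1c_1'\equiv\lambda$.

Replace $(f,c^A)$ by this new pair. The map $f|_F$ is unchanged, while $f|_Z$ and $c_0^A$ change only in order $\ge2$. Choose the generators $Z$ and $\Theta_A$ again as in Step 3, keeping $F$ and $N$.

### Step 6. Reading off the datum

After a move, $c_1^A=\lambda$. Equation (2.3) for $i=0$ now says $d\zeta_A=\eta-f\zeta_B$.

The elements of $dN$ and $f(R)$, and the $c_i^A$ for $i\ge2$, have degrees $\ge3-n$. They therefore involve only $F\oplus N$. Put
$$w_A=c_2^A-\iota\lambda+f\kappa\in\mathrm{Tr}\,T(F\oplus N).$$
Equation (2.3) for $i=1$ and Lemma 3.1 give
$$Dw_A=(d\eta')D\eta''-f(\rho')D\rho''.$$
The right side has order $\ge2$ and $D$ is injective on linear terms, so $w_A$ has order $\ge2$. Thus $A$ and $f$ are given by the formulas of Definition 3.2, with $\sigma_A=c_2^A$ in $\mathrm{Tr}$.

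Equation (2.3) for $i=2$, together with (3.5), gives the master equations. The tail $(c_{i+2})_{i\ge0}$ shows that the datum is coherent. Finally $c_0=\zeta$, so the given structure has become the standard one.

### Step 7. Dimension two with boundary

Here $V=0$. After Step 3, the degree zero part of $A$ is $T=T(N\oplus Z)$, and $d\zeta_A=bc_1^A-z$. Here $z\in Z$ is the image of a representative of $\zeta_B$ in $\Theta_B$.

Put $e=\varphi(1)$, and give $N$ weight $1$ and $Z$ weight $2$. Suppose that
$$d\zeta_A=\eta-z+b\alpha,$$
with $\alpha$ of weight $\ge r$. This holds initially for $r=3$.

We have $(T\otimes Z)_{l_A}=(eTe\otimes\Theta_B)_{l_B}$. Applying (2.1) to $\eta$ and to $1\otimes\zeta_B$, we can write the weight $r$ part of $\alpha$ as
$$\beta(\eta')D\eta''+a\,Dz,$$
where $a\in eTe$ commutes with $\varphi(l_B)$ and has weight $r-2$.

Put $u=1+a$. Consider the automorphism fixing $l_A$ and $\Theta_A$ and given by
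$$v\mapsto v-\beta(v)\quad(v\in N),\qquad f(x)\mapsto uf(x)u^{-1}\quad(x\in\Theta_B).$$
As in Lemma 6.1, it changes $\eta$ by $-b(\beta(\eta')D\eta'')$, up to $b$ of a form of weight $>r$. It changes $z$ by $b(a\,D(zu^{-1}))$, whose leading term is $b(a\,Dz)$. So transporting the differential along it improves $r$ to $r+1$.

The composites converge to a dg isomorphism $\psi:A\to\Gamma_A$, for the datum $(N,\lambda)$ with zero potentials. We have $\psi f=\mathrm{Ad}_{u_\infty}\circ\gamma$, where $u_\infty\in1+e\mathfrak me$ has degree zero and commutes with $\varphi(l_B)$.

The map $\mathrm{Ad}_{u_\infty}$ is a dg automorphism commuting with the augmentation, so $f$ is equivalent to $\gamma$. Under (H2), $u_\infty$ commutes with all of $l_A$ and the equivalence is strict. This completes the proof of the Main Theorem. ∎

## 7. Consequences and sharpness

### Comparison with Keller–Liu

Assume (H2), say $l_A=l_0\times l_B$, and split $\Theta_A=\Theta_0\oplus\Theta'$ accordingly. Then $d_1:\Theta'\to Z$ is bijective. Dividing by $\Theta'$ and $d\Theta'$, as in Wu's reduced completion [Wu], gives a strictly equivalent morphism
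$$\Gamma_B\to T_{l_A}(F\oplus N\oplus\Theta_0).$$
Here $d\zeta_0$ and $\gamma\zeta_B$ are the two components of $\eta$. In characteristic zero this is the morphism of [KL, §4.2], and the first equation of (3.2) is their formula for the cyclic symmetrisation of $w_A$.

The kernel in (H3) is $K\oplus\Theta_B$. It is automatically Lagrangian by Lemma 4.2(a), so the real restriction in (H3) is the degree bound.

If that bound holds, then $R=K$ in Step 2, and the later steps do not change $K$. In the final model $F\to H^*(U)$ is injective and $d_1N\subset F$. Hence $d_1N=0$, and then $\gamma_1R=0$. So $Dw_A$ has no quadratic part, which recovers the cubic normal form of [KL].

**Corollary 7.1.** *Let $k$ be any field, let $\varphi$ be the inclusion $k^{F_0}\subset k^{Q_0}$ for finite sets $F_0\subset Q_0$, and let $n\in\{2,3\}$. Then $f$ carries an exact relative $n$-Calabi–Yau structure if and only if it is strictly equivalent to the $n$-dimensional Ginzburg morphism [KL, §4.1] of an ice quiver with potential $W$. Here $W$ has only terms of length $\ge3$, and $W=0$ if $n=2$.*

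*Proof.* The master equations are vacuous by degrees, and coherence is automatic. There is a basis of arrows of $N$ with $\eta=\sum[a,a^*]$. For $n=2$ this uses that $b\lambda$ is alternating, also in characteristic $2$. This settles $n=2$.

For $n=3$, take the arrows $a$ in degree zero, choose a basis of arrows $x$ of $F$, and write $\rho=-\sum x^*Dx$. With $W=-w_A$, equation (3.2) reads
$$da^*=\partial_aW,\qquad\gamma(x^*)=-\partial_xW.$$
These are the formulas of the Ginzburg morphism. The degree bound on $K$ is vacuous, so the quadratic part of $W$ has zero cyclic derivatives and can be discarded. ∎

**Example 7.2 (quadratic terms are needed).** Let $n=4$ and $l_A=l_B=k$. Take $F=\langle x,y,t\rangle$ in degree $0$, its dual $R$ in degree $-1$, and $\lambda_B=\rho$. Take $N=\langle u,v\rangle$ in degree $-1$, and
$$\lambda=u\,Dv,\qquad w_B=t[x,y],\qquad w_A=tv-[x,y]u.$$
Then $du=t$, $dv=-[x,y]$ and $q=-t[x,y]$, so (3.3) holds. The morphism $\gamma$ is a model of $k[[x,y,t]]\to k[[x,y]]$. The element $t\in K$ has degree $0>m$, so (H3) fails. By [KL], in characteristic zero this morphism has no normal form with cubic potentials.

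**Example 7.3 (exactness is needed).** This is an algebra of the kind considered in [La]. Let $\operatorname{char}k=p>0$, and let $r\ge3$ be divisible by $p$. Let $A$ have generators $x,y,z$ of degrees $0,-1,-2$, with
$$dy=x^{r-1},\qquad dz=[y,x].$$
By Lemma 4.2(b), $[Dz]$ is a $3$-Calabi–Yau structure.

If $A$ had an exact one, Step 0 would give $H^0A\cong k[[x]]/(w')$ for a power series $w$. Since $\dim H^0A=r-1$, the derivative $w'$ would have order exactly $r-1$. This is impossible because $p\mid r$. As all $3$-dimensional data are coherent, $A$ is not equivalent to the algebra of any such datum.

**Example 7.4 (coherence is needed for $n=5$).** Let $\operatorname{char}k=p$ be odd, and choose $a\ge2$ with $p\mid2a+1$. Take $B=0$, $l_A=k$, and $N=\langle x,y,v,u\rangle$ in degrees $0,-1,-2,-3$.

After rescaling, every Liouville element is congruent to $\lambda=u\,Dx+v\,Dy$. Adding an exact form to $\lambda$ changes $\sigma_A$ by a boundary, so it does not affect coherence. Every potential has the form
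$$w_A=-g(x)v+\sum_{i<j}\mu_{ij}\,x^iyx^jy.$$
Then $dy=g$ and $dv=\sum\mu_{ij}(x^iyx^j-x^jyx^i)$. The master equation holds, since $q=-(dv)g$ vanishes in $\mathrm{Tr}$.

Suppose that $g$ has order $a$, with leading coefficient $g_a$, and that $\mu_{01}\ne0$. We have
$$\sigma_A=\sum\mu_{ij}\,x^iyx^jy,\qquad d\sigma_A=-b\Big(\sum\mu_{ij}\,x^iy\,D(x^jg)\Big).$$
In degree $-1$ each word contains exactly one $y$. So rotations act freely on words, and $\ker b=\operatorname{im}D$ in that degree. Coherence would therefore force
$$\sum\mu_{ij}\,x^ig\,D(x^jg)\in k[[x]]\,Dx$$
to be exact. Its coefficient of $x^{2a}Dx$ is $(a+1)\mu_{01}g_a^2\ne0$. That coefficient vanishes for every exact form, because $p\mid2a+1$. So the datum is not coherent.

Both assumptions are isomorphism invariants of the minimal model. Indeed $a=\dim H^0\Gamma_A$, and $\mu_{01}\ne0$ says that the quadratic part of $d$ is nonzero on the generator of degree $-2$. By Step 0, $\Gamma_A$ has no exact $5$-Calabi–Yau structure at all. Thus the bound $n\le4$ in assertion 2 is sharp.
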